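\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eproof}{{\mbox{\ }~\hfill\mbox{\large $\Box$}\par\vskip 10pt}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Increasing stability for the Schr\"odinger equation with attenuation and a large bounded potential: the threshold $k^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how large a bounded measurable potential can be before it destroys increasing stability of the inverse boundary value problem at frequency $k$. The critical size is $k^{3/2}$, far beyond the Born range. Below it, the Dirichlet-to-Neumann map at one frequency, outside a small exceptional set, stably determines smooth perturbations of the potential. It also determines the attenuation and a simple wave speed when the potential is unknown. Above it, different media can have exponentially close data on a whole octave of frequencies. The proofs use a virial inequality for density matrices and a chirped Bragg reflector.
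\end{abstract}

\section{Introduction}

This paper concerns recovery of the coefficients of the equation $-\Delta u-k^2a^2u+ikbu+cu=0$ from boundary measurements at one high frequency $k$. In three dimensions, uniqueness of the potential $c$ was proved by Sylvester and Uhlmann \cite{SU}. Alessandrini \cite{A} obtained logarithmic stability, and Mandache \cite{M} showed that no better type of estimate holds at zero frequency.

Isakov \cite{I} proved that the logarithmic term fades as $k$ grows; see also \cite{INo}, \cite{INUW}, and \cite{KUW} for optimality. Isakov and Wang \cite{IW} allowed constant attenuation, and Isakov, Lai and Wang \cite{ILW} small variable attenuation. These results are perturbative in the size $M$ of the potential. The high frequency theorem of \cite{IW} requires $\|c\|_{W^{1,\infty}}\le M\le Ck$, and without such a restriction the complex exponential solutions used there produce constants exponential in $M$. The same loss appears for the coefficient $a$ in \cite{NUW}. Geometrical optics avoids it when the coefficients are a priori regular. See \cite{UW}, \cite{MSS} for potentials on manifolds, \cite{CKSU} for lens data, and \cite{QXZZ}, \cite{St} for stable recovery of the refractive index at one frequency. To our knowledge, none of these methods reaches bounded measurable potentials with $M\gg k$. For such potentials the Born series may diverge and there are no classical rays.

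We show that increasing stability survives up to $M\approx k^{3/2}$, and no further. In other words, for a potential of size $M$ it sets in at frequencies near $M^{2/3}$ rather than $M$. The positive and negative results differ by a logarithmic factor. The positive results hold for most frequencies, a point of view familiar from the direct problem \cite{LSW}. For $M\le k^{\gamma}$, $\gamma<5/4$, the estimate for the potential holds at every frequency.

The size $k^{3/2}$ is the weak coupling scale, at which a random potential scatters a fixed fraction of the energy \cite{EY}; compare the one-dimensional $L^2$ theory of \cite{DK}. We have to show that no smaller potential deflects more than a small fraction of the waves. Individual solutions may behave badly, so we work with density matrices built from about $k^{n-1}$ solutions, as in semiclassical limits for mixed states \cite{FLP}, \cite{GM}. Our multiplier is borrowed from bilinear virial identities \cite{PV} and the commutator approach to averaging lemmas \cite{AL}, \cite{JLT}. The error it produces is again a density matrix, and this allows us to close the estimate.

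Section 2 contains the statements. In section 3 we bound the commutator of the potential with smooth observables, and in section 4 we deduce a transport equation. The stability estimates are proved in section 5. In section 6 we construct a potential which shields the interior. Section 7 lists the questions that remain open.

\section{Main results}

Let $B$ be the unit ball in $\R^n$, $n\ge2$, let $\Omega\subset B$ be a Lipschitz domain, and let $\Omega_0\subset\Omega$ be compact. We study the equation
\begin{equation}\label{eq}
-\Delta u-k^2a^2u+ikbu+cu=0\quad\mbox{in }\Omega
\end{equation}
with real coefficients $a>0$, $b>0$ and $c\in L^\infty$. On $\R^n\setminus\Omega_0$ we set $a=1$, $b=b_0$, $c=0$, where $b_0>0$ is fixed. Since $b>0$, the Dirichlet problem is uniquely solvable and defines the map $\Lambda:u|_{\partial\Omega}\mapsto\partial_\nu u$. For two triples $(a_j,b_j,c_j)$ put
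$$
\varepsilon=\varepsilon(k)=\|\Lambda_2-\Lambda_1\|_{L^2(\partial\Omega)\to L^2(\partial\Omega)}.
$$

The pairs $(a_j,b_j)$ belong to a fixed compact set $\mathcal A\subset C^\infty(\overline B)^2$. We assume that the metrics $a^2dx^2$ in $\mathcal A$ are simple on $\overline B$, that is, non-trapping and without conjugate points. Constants $C$ may depend on $n,\Omega,\Omega_0,\mathcal A$ and on the exponents in the statements. They never depend on $K$, $k$, $M$ or the potentials. Throughout, $K\ge2$ and $k\in[K,2K]$.

\begin{theorem}{\rm(Potential)}\label{pot}
Let $n\ge3$, $a_1=a_2=1$, $1\le\gamma<3/2$, $0<\delta<1$ and $N\ge1$. There are $s$, $C$ and $\nu>0$ with the following property. If
$$
\|c_1\|_\infty\le K^\gamma,
$$
there is a set $\mathcal E\subset[K,2K]$ of measure at most $CK^{1-\nu}$, independent of $c_2,b_1,b_2$, such that
\begin{equation}\label{potbound}
\|c_2-c_1\|_\infty+k\|b_2-b_1\|_\infty\le Ck^{1+\delta}\varepsilon+Ck^{-N}
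\end{equation}
whenever $k\notin\mathcal E$, $\|c_2-c_1\|_{C^s}\le K^2$ and $\varepsilon\le K^{-\delta}$. If $\gamma<5/4$, then $\mathcal E$ is empty.
\end{theorem}

Regularity is required only of the difference of the potentials. Neither this difference nor the attenuation is assumed small. In the next theorem the two potentials are unknown and unrelated to each other.

\begin{theorem}{\rm(Speed and attenuation)}\label{speed}
Let $n\ge2$ and
$$
\|c_j\|_\infty\le M,\quad j=1,2,\qquad K\le M\le K^{3/2},\qquad \sigma=MK^{-3/2}.
$$
There are functions $\omega_j\ge0$ on $[K,2K]$, each determined by $a_j,c_j,K$, with
\begin{equation}\label{mean}
\frac1K\int_K^{2K}\omega_j(k)\,dk\le C(\sigma+\sigma^2\log K),
\end{equation}
such that for all $k\in[K,2K]$, $s\ge0$ and $0<\theta<1$,
\begin{equation}\label{speedbound}
\|a_2-a_1\|_{C^s}+\|b_2-b_1\|_{C^s}\le C\big(\varepsilon(k)+\omega_1(k)+\omega_2(k)\big)^\theta .
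\end{equation}
\end{theorem}

If $M=o(K^{3/2}/\sqrt{\log K})$, the remainder in \eqref{speedbound} tends to zero outside a vanishing proportion of the frequencies. The exponent $3/2$ cannot be increased in either theorem, even if all frequencies of the octave are used together.

\begin{theorem}{\rm(Sharpness)}\label{shield}
Let $n\ge2$, $\Omega=B$, $\Omega_0=\{|x|\le2/3\}$ and $K^{3/2}\le M\le K^2$. There is a smooth radial function $c_*$, supported in $\{1/3\le|x|\le2/3\}$, with $|c_*|\le M$ and the following property. If $(a_j,b_j,c_j)=(1,b_0,c_*)$ for $|x|\ge1/10$ and $\|c_j\|_\infty\le K^2$, $j=1,2$, then
$$
\varepsilon(k)\le CK^C\exp\Big(-\frac{M^2}{CK^3}\Big)\quad\mbox{for all }k\in[K,2K].
$$
\end{theorem}

For $M\ge K^{3/2}\log K$ this bound decays faster than every power of $K$, although the coefficients in $\{|x|<1/10\}$ may differ by fixed smooth functions.

\section{A commutator bound for most frequencies}

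We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and put $h=1/K$. The first lemma is one-dimensional, with operator-valued coefficients.

Let $\mathcal H$ be a separable Hilbert space and $I$ a bounded interval. Let $T(t),V(t)$ be self-adjoint operators on $\mathcal H$ such that
$$
\|T(t)\|+\|T'(t)\|+\|V(t)\|\le C_0,\qquad\int\|V(t)\|_2^2\,dt\le h^2v^2,
$$
and let $H=-h^2\partial_t^2+T+V$. Call an operator $\rho$ on $L^2(\R;\mathcal H)$ admissible if its kernel $\rho(t,s)$ is supported in $I\times I$ and is an $H^2$ function with Hilbert--Schmidt values. Put $Z\rho=[h\partial_t,\rho]$, which has the kernel $h(\partial_t+\partial_s)\rho$, and $S\rho=h^{-1}[H,\rho]$. Define
$$
\mathcal D(\rho)^2=\sup_z\int\|Z\rho(t+z,t)\|_2^2\,dt,\qquad
\mathcal N(\rho)=\|\rho\|_2^2+\|S\rho\|_2\|Z\rho\|_2 .
$$

\begin{lemma}\label{virial}
There is $C=C(C_0,I)$ such that every admissible $\rho$ satisfies
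$$
\mathcal D(\rho)^2\le C\big(\mathcal N(\rho)+v^2|\log h|^2\|\rho\|^2\big).
$$
\end{lemma}

\noindent{\bf Proof}. Write $\mathcal D,\mathcal N$ for the values at $\rho$. For a function $\phi$ on $\R$, let $\phi\rho$ have the kernel $\phi(t-s)\rho(t,s)$. The kernel of $S\rho$ is
$$
-(\partial_t-\partial_s)Z\rho+h^{-1}\big((T+V)(t)\rho-\rho\,(T+V)(s)\big).
$$
Fix $z\in I-I$ and let $\phi=\mathrm{sgn}(\cdot-z)$. Taking the Hilbert--Schmidt product with $\phi Z\rho$ and integrating by parts gives
\begin{equation}\label{identity}
2\int\|Z\rho(t+z,t)\|_2^2dt=\Re(S\rho,\phi Z\rho)-h^{-1}\Re([T+V,\rho],\phi Z\rho).
\end{equation}
We have $\Re(T\rho,\phi Z\rho)=-\frac h2(T'\rho,\phi\rho)$, and similarly for $\rho T$. So the terms without $V$ are at most $C\mathcal N$. Estimating the terms with $V$ by $Ch^{-1}\|\rho\|_2\|Z\rho\|_2\le Ch^{-1}\|\rho\|_2\mathcal D$ yields the preliminary bound
\begin{equation}\label{crude}
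\mathcal D^2\le Ch^{-2}\mathcal N.
\end{equation}

To improve it, write $\phi=\phi_0+\sum_r\phi_r$ on $I-I$. Here $\phi_0$ is bounded and supported within $Ch^2$ of $z$, the sum is over dyadic $r$ between $h^2$ and $C$, and $\phi_r=\psi((\cdot-z)/r)$ with a fixed real $\psi\in C_0^\infty$. The contribution of $\phi_0$ to the terms with $V$ is at most $C\|\rho\|_2\mathcal D$. Define $\tilde\phi_r$ in the same way from a real $\tilde\psi\in C_0^\infty$ equal to one on $\supp\psi$, and put
$$
\rho_r=(\phi_r\rho)(\tilde\phi_r\rho)^*.
$$
This operator is admissible. Since $Z$ is a derivation which commutes with taking adjoints and with multiplication by functions of $t-s$,
$$
2\,|\Re(V\rho,\phi_rZ\rho)|=\Big|\int\tr\big(V(t)\,Z\rho_r(t,t)\big)dt\Big|\le hv\,\mathcal D(\rho_r).
$$
The term with $\rho V$ is treated by replacing $\rho$ with $\rho^*$, which does not change $\mathcal D$ or $\mathcal N$. Hence
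\begin{equation}\label{recursion}
\mathcal D^2\le C\mathcal N+Cv|\log h|\max\mathcal D(\rho_r),
\end{equation}
where the maximum is over the operators formed from $\rho$ and $\rho^*$, for a $z$ which nearly attains $\mathcal D$.

The operator $\phi_r\rho$ is a superposition of the operators $e^{i\tau t}\rho e^{-i\tau t}$ with weight $\hat\phi_r(\tau)$, so $\|\phi_r\rho\|\le C\|\rho\|$. Also $S(\phi_r\rho)=\phi_rS\rho-2\phi_r'Z\rho$. Therefore
$$
\|S(\phi_r\rho)\|_2\le C(\|S\rho\|_2+r^{-1/2}\mathcal D),\qquad
\|Z(\phi_r\rho)\|_2\le C\min(\|Z\rho\|_2,r^{1/2}\mathcal D).
$$
The same bounds hold for $\tilde\phi_r$. Normalize $\|\rho\|=1$. By the Leibniz rule $\rho_r$ obeys these two bounds as well, and multiplying them gives
\begin{equation}\label{closure}
\|\rho_r\|\le C,\qquad\mathcal N(\rho_r)\le C(\mathcal N+\mathcal D^2).
\end{equation}

For $\lambda\ge1$ set $X(\rho)=\mathcal N(\rho)+\lambda^2v^2|\log h|^2\|\rho\|^2$. Let $Q$ be the supremum of $\mathcal D^2/X$ over all admissible $\rho\ne0$. It is finite by \eqref{crude}. By \eqref{closure}, $X(\rho_r)\le C(1+Q)X(\rho)$, so $\mathcal D(\rho_r)\le C(1+Q)X(\rho)^{1/2}$. Since $v|\log h|\le\lambda^{-1}X(\rho)^{1/2}$, the bound \eqref{recursion} implies
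$$
Q\le C+C\lambda^{-1}(1+Q),
$$
with $C$ independent of $\lambda$. Fixing $\lambda$ large gives $Q\le C$. \eproof

We return to $\R^n$. Let $\|c\|_\infty\le M$, $K\le M\le K^{3/2}$, and put
$$
H=a^{-1}(-h^2\Delta+h^2c)a^{-1}=H_0+V,\qquad V=h^2c/a^2,\qquad\mu=h^2M.
$$
Then $h\le\mu=\sigma h^{1/2}\le h^{1/2}$. For $E=(hk)^2\in[1,4]$ let
$$
G_E=(h^{-1}(H-E)+i)^{-1}.
$$
Let $\mathcal Y$ be the set of operators with $\|Y\|\le1$ and $\|Y\|_1\le h^{1-n}$. They satisfy $\|Y\|_2^2\le h^{1-n}$.

We use the standard calculus \cite{Z} of the operators $\Op(g)=g(x,hD)$ with Schwartz symbols. The notation $|g|$ stands for a Schwartz seminorm whose order depends only on $n$ and may change from line to line. Sobolev spaces defined with the derivatives $h\partial$ are denoted by $H^s_h$.

\begin{lemma}\label{comm}
There is a function $\omega\ge h|\log h|$ on $[1,4]$, determined by $a,c,h$, such that for all $g$ and all $Y\in\mathcal Y$,
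\begin{equation}\label{commbound}
|\tr([V,\Op(g)]G_EYG_E^*)|\le Ch^{2-n}|g|\,\omega(E),
\end{equation}
and $\int_1^4\omega\,dE\le C(\sigma+\sigma^2|\log h|)$. If $a=1$ and $n\ge3$, then also $\omega(E)\le CM^2K^{-5/2}$ for every $E$.
\end{lemma}

\noindent{\bf Proof}. Let $A=\Op(g)$, and let $\omega_g(E)$ be $h^{n-2}$ times the supremum over $\mathcal Y$ of the left side of \eqref{commbound}. It suffices to prove the two upper bounds for $\omega_g$, with an extra factor $|g|$. Indeed, we then take $\omega=h|\log h|+\sum_\alpha(1+|\alpha|)^{-l}\omega_{g_\alpha}$, where the $g_\alpha$ are the Hermite functions on $\R^{2n}$ and $l=l(n)$ is large, and expand $g$ in this basis.

{\it Step 1.} The supremum defining $\omega_g$ is over an equicontinuous family of functions of $E$. So there is a step function $Y_E\in\mathcal Y$ such that
\begin{equation}\label{dual}
\int_1^4\omega_g\,dE\le2h^{n-1}|\tr([V,A]\rho)|,\qquad\rho=h^{-1}\int_1^4G_EY_EG_E^*\,dE.
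\end{equation}
By the spectral theorem $h^{-1}\int_1^4\|((H+i)G_E)^*u\|^2dE\le C\|u\|^2$. Thus $\|\rho\|\le C$. The graph norm of $H$ is equivalent to the $H^2_h$ norm. Hence, for any bounded $P:H^2_h\to L^2$ and any bounded family $J_E$ on $L^2$,
\begin{equation}\label{kato}
\Big\|h^{-1}\int_1^4J_EY_E(PG_E)^*dE\Big\|_2\le Ch^{-n/2}\|P\|\sup_E\|J_E\|.
\end{equation}
To see this, factor the operator through $L^2(h^{-1}dE;L^2)$. The map $u\mapsto((PG_E)^*u)_E$ has norm at most $C\|P\|$, and the squared Hilbert--Schmidt norm of the other factor is $h^{-1}\int\|J_EY_E\|_2^2dE$. The same bound holds with the outer factors interchanged. In particular, the kernel $\rho(x,y)$ has $H^2_h$ norm at most $Ch^{-n/2}$.

{\it Step 2.} We claim that for $r\ge h$,
\begin{equation}\label{diag}
\iint_{|x|\le2,\ |x-y|\le r}|h(\nabla_x+\nabla_y)\rho|^2dx\,dy\le Crh^{-n}(1+\sigma|\log h|)^2.
\end{equation}
By Step 1 only small $r$ need to be considered. Near any point choose semigeodesic coordinates $(t,x')$ for $a^2dx^2$, with a prescribed direction of $\partial_t$ at that point. Identify the $L^2$ spaces unitarily. In these coordinates $H$ equals $-h^2\partial_t^2+T_0(t)+V$ up to $h$ times a first order semiclassical operator, where $T_0=\sum hD'_ig^{ij}hD'_j$ is elliptic in $x'$. Extend $T_0$ elliptically, and $V$ by zero, outside the chart. Let $\chi$ be a cutoff in the chart. For $\|f\|=1$ the function $w=\chi G_Ef$ satisfies
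$$
\|w\|_{H^2_h}\le C,\qquad\|(-h^2\partial_t^2+T_0+V-E)w\|\le Ch.
$$

Let $\Pi$ and $\tilde\Pi$ be real, smooth, compactly supported functions of $hD'$, equal to one on a large ball, with $\tilde\Pi\Pi=\Pi$. If $\Xi$ is $1-\Pi$ or $1-\Pi^2$, then $\|[T_0,\Xi]\|\le Ch$. So $\|(-h^2\partial_t^2+T_0-E)\Xi w\|\le C\mu$. Pairing with $\Xi w$, whose transverse frequencies are large, gives
\begin{equation}\label{tail}
\|\Xi w\|+\|h\partial_t\Xi w\|\le C\mu.
\end{equation}
Set $H'=-h^2\partial_t^2+\tilde\Pi T_0\tilde\Pi+\Pi V\Pi$. Then
$$
(H'-E)\Pi w=\Pi(-h^2\partial_t^2+T_0+V-E)w+\tilde\Pi[T_0,\Pi]w+\Pi V(\Pi^2-1)w.
$$
The norm of the right side is at most $C(h+\mu^2)\le Ch$.

We apply Lemma \ref{virial} to $H'$ and $\rho'=\Pi\chi\rho\chi\Pi$, with $\mathcal H=L^2(\R^{n-1})$. Since $\int\|\Pi V(t)\Pi\|_2^2dt\le C\mu^2h^{1-n}$, we may take $v^2=C\sigma^2h^{-n}$. By \eqref{kato}, $\rho'$ is admissible and $\|\rho'\|_2+\|Z\rho'\|_2\le Ch^{-n/2}$. Using \eqref{kato} with $J_E=h^{-1}(H'-E)\Pi\chi G_E$, we also get $\|S\rho'\|_2\le Ch^{-n/2}$. Thus
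$$
\mathcal D(\rho')^2\le Ch^{-n}(1+\sigma|\log h|)^2.
$$
By \eqref{kato} and \eqref{tail}, $\|Z(\chi\rho\chi-\rho')\|_2^2\le C\mu^2h^{-n}\le Crh^{-n}$. So the integral of $|Z(\chi\rho\chi)|^2$ over $\{|x-y|\le r\}$ is bounded by the right side of \eqref{diag}.

Let $e(x)$ be the vector field $\partial_t$. For $|x-y|\le r$, in the original coordinates,
$$
Z(\chi\rho\chi)=\chi(x)\chi(y)\,e(x)\cdot h(\nabla_x+\nabla_y)\rho+O(h|\rho|+r|h\nabla_y\rho|).
$$
The error is acceptable by Step 1. Using $n$ independent directions and a finite covering, we obtain \eqref{diag}.

{\it Step 3.} The kernel of $A$ is $h^{-n}\check g(x,z/h)$, where $z=x-y$ and $\check g$ is a Schwartz function. Hence
$$
\tr([V,A]\rho)=h^{-n}\iint(V(x)-V(x-z))\,\check g(x,z/h)\,\rho(x-z,x)\,dx\,dz.
$$
In the sense of distributions $V(x)-V(x-z)=z\cdot\nabla_x\int_0^1V(x-\tau z)d\tau$. Integrating by parts in $x$, we bound the trace by
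$$
C|g|\mu h^{-n}\iint_{|x|\le1+|z|}\langle x\rangle^{-n}\langle z/h\rangle^{-n-2}\big(h|\rho|+|h(\nabla_x+\nabla_y)\rho|\big)dx\,dz.
$$
Apply the Cauchy--Schwarz inequality on dyadic shells in $|z|/h$, using \eqref{diag} for $|z|\le1/2$ and Step 1 elsewhere. The result is $C|g|\mu h^{1/2-n}(1+\sigma|\log h|)$. Together with \eqref{dual}, this bounds the integral of $\omega_g$.

{\it Step 4.} Let $a=1$, $n\ge3$, and let $\tilde G$ be the multiplier with symbol $\tilde G(\xi)=\mu(|\xi|^2-E+i\mu)^{-1}$, $\xi=hD$. Since $\|\tilde G^{-1}G_E\|\le C$,
$$
\omega_g(E)\le Ch^{(n-3)/2}\|\tilde G^*[V,A]\tilde G\|_2.
$$
Write $A=\int e^{ix\cdot\eta}g_\eta(hD)d\eta$. The symbols $g_\eta$ decay rapidly in $\eta$, and $|\tilde G(\xi+h\eta)|\le C\langle\eta\rangle^2|\tilde G(\xi)|$. So it suffices to treat $A=g(hD)$. In that case the squared norm is
$$
Ch^{-n}\int|\hat V(\zeta)|^2\int|g(\xi+h\zeta)-g(\xi)|^2\,|\tilde G(\xi+h\zeta)\tilde G(\xi)|^2d\xi\,d\zeta.
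$$
Use the variables $r=|\xi|$, $r'=|\xi+h\zeta|$, and put $r_*=\min(r,r')$. After integration over the remaining angles, the volume element is at most $C|h\zeta|^{-1}r_*^{n-3}rr'dr\,dr'$. Also $|g(\xi+h\zeta)-g(\xi)|^2\le C|g|^2|h\zeta|\langle r_*\rangle^{-n}$. The inner integral is therefore at most $C|g|^2(\int|\tilde G|^2r\,dr)^2\le C|g|^2\mu^2$. Hence $\omega_g\le C|g|\mu^2h^{-3/2}=C|g|M^2K^{-5/2}$. \eproof

\section{Geometrical optics with a large potential}

Fix $k$ and $E=(hk)^2$. Put $\beta=E^{1/2}b/a^2$ and
$$
L=h^{-1}(H-E)+i\beta=h\,a^{-1}(-\Delta-k^2a^2+ikb+c)a^{-1}.
$$
Since $\Im(Lu,u)=(\beta u,u)$, the inverse $R=L^{-1}$ is bounded on $L^2(\R^n)$. If $\|c\|_\infty\le2K^2$, then
\begin{equation}\label{elliptic}
\|Rf\|_{H^2_h}\le C(\|Rf\|+h\|f\|)\le C\|f\|.
\end{equation}
The subscript $0$ in $L_0,R_0,\beta_0$ refers to the constant coefficients $(1,b_0,0)$. Thus $R_0$ has the symbol $h(|\xi|^2-E+ih\beta_0)^{-1}$.

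We place sources in the set
$$
\Gamma=\{3\le|x|\le4,\ x\cdot\xi\ge1,\ 2/3\le|\xi|\le5/2\}.
$$
Fix $\psi_0\in C_0^\infty(\{|x|>2,\ x\cdot\xi>0\})$ equal to one near $\Gamma$, and let $F=\Op(\psi_0)$. For smooth $\psi$ supported in $\Gamma$ define
$$
U=R\Op(\psi),\qquad U^\circ=RF,\qquad\rho=U(U^\circ)^*.
$$
For any trace class operator $\rho$ write $\langle g,\rho\rangle=(2\pi h)^{n-1}\tr(\Op(g)\rho)$. Remainders $O(h^\infty)$ will be used only to an order depending on $n$, so they are controlled by seminorms $|\cdot|$.

\begin{lemma}\label{source}
Suppose the potentials are bounded by $2K^2$.

{\rm(i)} Let $P$ be a product of operators $\Op(g)$ and their adjoints, one of the symbols being supported in $\supp\psi_0$. Then $P(R-R_0)$ and $PR1_B$ are $O(h^\infty)$ in the trace norm.

{\rm(ii)} As an operator into $H^2_h$, $U$ satisfies $\|U\|\le C|\psi|$ and $\|U\|_2\le Ch^{(1-n)/2}|\psi|$.

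{\rm(iii)} For two media, $\|1_{\R^n\setminus B}(U_1-U_2)\|_2\le C\varepsilon h^{(1-n)/2}|\psi|$.

Statements {\rm(ii)} and {\rm(iii)} also hold for $U^\circ$, with $\psi_0$ in place of $\psi$.
\end{lemma}

\noindent{\bf Proof}. Up to $O(h^\infty)$, $P=\Op(\phi)$ with $\supp\phi\subset\supp\psi_0$. We have
$$
R_0=-i\int_0^\infty e^{it(|hD|^2-E)/h}e^{-\beta_0t}dt.
$$
The phase of the kernel of $\Op(\phi)e^{it|hD|^2/h}$ has $\xi$-gradient $x+2t\xi-y$. Its length is at least $(1+t)/C$ when $(x,\xi)\in\supp\psi_0$, $|y|\le3/2$ and $t\ge0$. Integration by parts gives $PR_01_B=O(h^\infty)$. Now (i) follows from $R=R_0-R_0(L-L_0)R$, because $L-L_0$ is supported in $B$ and $\|(L-L_0)R\|\le C/h$.

For $P=\Op(\psi)\Op(\psi)^*$, part (i) gives
$$
\|\beta^{1/2}U\|_2^2=-\Im\tr(PR)=\beta_0\tr(PR_0^*R_0)+O(h^\infty)\le Ch^{1-n}|\psi|^2.
$$
With \eqref{elliptic} and $\|\Op(\psi)\|_2\le Ch^{-n/2}|\psi|$, this proves (ii).

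Let $q_j=-k^2a_j^2+ikb_j+c_j$. For solutions $u_j$ of the two equations in $\Omega$, Green's formula gives
\begin{equation}\label{green}
\int_\Omega(q_2-q_1)u_1u_2=\int_{\partial\Omega}((\Lambda_2-\Lambda_1)u_1)u_2.
\end{equation}
Take $f_1,f_2$ vanishing in $B$, and $u_j=a_j^{-1}R_jf_j$. The $R_j$ are symmetric for the bilinear pairing, so $\int f_2(R_1-R_2)f_1=h\int_\Omega(q_2-q_1)u_1u_2$. By \eqref{green} and the trace inequality $h\|u\|^2_{L^2(\partial\Omega)}\le C\|u\|^2_{H^1_h}$, this is at most $C\varepsilon\|R_1f_1\|_{H^1_h}\|f_2\|$ in modulus. Hence (iii) follows from (ii). \eproof

Let $X$ be the Hamilton field of $|\xi|^2/a^2$. On $\Gamma$ let $d\lambda$ be the Liouville measure $\delta_0(|\xi|^2-E)\,dx\,d\xi$.

\begin{lemma}\label{transport}
Under the assumptions of Lemma \ref{comm},
$$
\Big|\langle(X+2\beta)g,\rho\rangle-\int\psi g\,d\lambda\Big|\le C|\psi|\,|g|\,\omega(E).
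$$
\end{lemma}

\noindent{\bf Proof}. For $A=\Op(g)$ we have, in the operator norm,
\begin{equation}\label{calculus}
i(L^*A-AL)=\Op((X+2\beta)g)+ih^{-1}[V,A]+O(h|g|).
\end{equation}
Take the trace against $\rho$, noting that $\|\rho\|_1\le Ch^{1-n}|\psi|$. With $P=\Op(\psi)F^*$, the left side gives $i\tr(PAR)-i\tr(APR^*)$. By Lemma \ref{source}(i) we may replace $R$ by $R_0$. The symbols of $PA$ and $AP$ are $\psi g+O(h)$, and $\int\langle\xi\rangle^{-n-1}|R_0(\xi)|d\xi\le Ch|\log h|$. Moreover, $i(R_0-\overline{R_0})$ is $2\pi h$ times the Poisson kernel of width $h\beta_0$ in the variable $|\xi|^2-E$. So the left side gives
$$
(2\pi h)^{1-n}\Big(\int\psi g\,d\lambda+O(h|\log h|\,|\psi||g|)\Big).
$$

Let $\chi_0\in C_0^\infty(\{|x|<2\})$ be real and equal to one for $|x|\le3/2$. Then $[V,A]=\chi_0[V,A]\chi_0+O(h^\infty)$. Since $\chi_0LU=0$,
\begin{equation}\label{factor}
\chi_0U=G_EJ,\qquad J=\big(i(1-\beta)\chi_0+h^{-1}[H,\chi_0]\big)U,
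\end{equation}
and likewise for $U^\circ$. By Lemma \ref{source}(ii), $\chi_0\rho\chi_0=G_EYG_E^*$ with $Y\in C|\psi|\mathcal Y$. Lemma \ref{comm} now bounds the term with $V$. \eproof

\section{Proofs of stability estimates}

We first construct test symbols. Let $f$ be a smooth, compactly supported function on the open manifold of inward unit vectors at $\partial B$. On a trajectory of $X$ which enters $B$ at time $0$ along the unit vector $v$, put
$$
g_f=\eta\,\zeta\,f(v)\exp\Big(-2\int_0^t\beta\Big),
$$
and put $g_f=0$ on the other trajectories. Here $\eta$ is a fixed cutoff in $|\xi|^2/a^2$, compactly supported in $(0,\infty)$ and equal to one on $[1,4]$. The factor $\zeta$ is one for $t\ge0$. For $t<0$ it is a fixed function of $|x|$, equal to one for $|x|\le2$ and to zero for $|x|\ge3$. Since the metric is non-trapping and $\beta_0>0$, $g_f$ is a Schwartz function. Moreover,
\begin{equation}\label{test}
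(X+2\beta)g_f=\phi_f,
\end{equation}
where $\phi_f$ is supported in $\{2\le|x|\le3\}$ and does not depend on the medium. In particular, $\Op(\phi_f)$ is unchanged up to $O(h^\infty)$ if it is multiplied on both sides by $1_{\R^n\setminus B}$.

\medskip\noindent{\bf Proof of Theorem \ref{speed}}.

Let $\omega_j$ be given by Lemma \ref{comm}, regarded as functions of $k$. Then \eqref{mean} holds. We may assume $\varepsilon_*=\varepsilon+\omega_1+\omega_2\le1$. Call a function small if its supremum is $O(\varepsilon_*^\theta)$ for every $\theta<1$. For functions bounded in $C^\infty$, interpolation shows that a bound of this kind in any one Sobolev norm implies the same bound in every $C^s$.

By Lemma \ref{source}, $|\langle\phi_f,\rho_1-\rho_2\rangle|\le C|\psi|\varepsilon_*$. So \eqref{test} and Lemma \ref{transport} give
$$
\Big|\int\psi\,(g_{f,1}-g_{f,2})\,d\lambda\Big|\le C|\psi|\varepsilon_*
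$$
for all $\psi$ supported in $\Gamma$. Hence $g_{f,1}-g_{f,2}$ is small on the energy surface, locally in the interior of $\Gamma$. Every ray leaving $B$ with energy $E$ crosses this interior.

Let $I_j$ be the geodesic ray transform of $a_j^2dx^2$. For an outward unit vector $w$ at $\partial B$, let $\alpha_j(w)$ be the entry vector of the geodesic leaving along $w$. Let $\Theta_j(w)$ be the value of $I_j(b_j/a_j^2)$ on that geodesic. We have shown that
$$
f(\alpha_1)e^{-\Theta_1}-f(\alpha_2)e^{-\Theta_2}
$$
is small. Fix a closed ball $B'\subset B$, centered at $0$ and containing $\Omega_0$. Geodesics which miss $B'$ are the same chords in both media. Choose $f$ equal to one on the vectors whose lines meet $B'$, and then multiply it by each coordinate function. It follows that $\Theta_1-\Theta_2$ and $\alpha_1-\alpha_2$ are small.

Let $d_j(x,y)$ be the distance between boundary points. Then $d_1=d_2$ near the diagonal. Away from the diagonal, the exit vector $w_j(x,y)$ of the geodesic from $x$ to $y$ is uniformly smooth, by simplicity and compactness. If $x'$ is the base point of $\alpha_2(w_1(x,y))$, then $|x-x'|$ is small and $w_1(x,y)=w_2(x',y)$. So $w_1-w_2$ is small. The tangential part of $w_j$ is $\nabla_yd_j$, hence $d_1-d_2$ is small.

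We now use Croke's argument \cite{Cr} for the theorem of Mukhometov \cite{Mu}. Santal\'o's formula states that
$$
\int_{\partial B\times\partial B}I_jf\,dm_j=|S^{n-1}|\int_Bf\,a_j^n\,dx,\qquad dm_j=|\det\nabla_x\nabla_yd_j|\,dx\,dy.
$$
Since $I_1(1)=d_1$ and $I_1(a_2/a_1)\ge d_2$, it gives $|S^{n-1}|\int(a_1-a_2)a_1^{n-1}\le\int(d_1-d_2)dm_1$. Adding the inequality with the indices interchanged yields
\begin{equation}\label{croke}
\|a_1-a_2\|_{L^2}^2\le C\int(d_1-d_2)(dm_1-dm_2)\le C\|d_1-d_2\|_{C^2}^2.
\end{equation}
Thus $a_1-a_2$ is small.

Apply \eqref{croke} to $a_1$ and $a_1(1+\tau f)$, with $f$ smooth and supported in $\Omega_0$, and let $\tau\to0$. We obtain $\|f\|_{L^2}\le C\|I_1f\|_{C^2}$. For $f=b_1/a_1^2-b_2/a_2^2$, with geodesics labeled by their exit vectors,
$$
I_1f=\Theta_1-\Theta_2+(I_2-I_1)(b_2/a_2^2).
$$
The last term is $O(\|a_1-a_2\|_{C^2})$. So $f$, and with it $b_1-b_2$, is small. \eproof

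\noindent{\bf Proof of Theorem \ref{pot}}.

Let $\omega$ correspond to $c_1$, with $M=K^\gamma$. If $\gamma<5/4$, take $\nu=5/2-2\gamma$ and $\mathcal E=\emptyset$. Otherwise take $\nu=(3/2-\gamma)/2$, and let $\mathcal E$ be the set where $\omega>K^{-\nu}$. By Lemma \ref{comm} the measure of $\mathcal E$ is at most $CK^{1-\nu}$, and $\omega\le CK^{-\nu}$ outside $\mathcal E$. Put
$$
p=L_2-L_1=h(c_2-c_1)+iE^{1/2}(b_2-b_1),\qquad\|p\|_{C^s}\le CK.
$$
We may assume that $K$ is large and $\|p\|_\infty\ge K^{-N-1}$, since otherwise \eqref{potbound} is immediate. Let $\nu'=\frac12\min(\nu,\delta)$ and
$$
m=\min(\|p\|_\infty,K^{-\nu'}),\qquad m'=\min(\|p\|_\infty,1)\le K^{\nu'}m.
$$
Below, $l$ and $l_0$ denote exponents depending only on $n$. Put $d=K^{-\kappa}$, where $\kappa>0$ is small in terms of $\nu'$ and $n$. Choose $s\ge(N+2)/\kappa$, larger than the orders of all the seminorms used. By approximation, the lemmas above apply to symbols of this finite smoothness.

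{\it Step 1: a line on which $p$ is visible.} Let $t_0=\max\{x_1:|p(x)|\ge m\}$. Then $|p|\le m$ for $x_1\ge t_0$, with equality at some point of the hyperplane $x_1=t_0$. Since $Kd^s\le m$, Taylor's formula and the equivalence of norms on polynomials give
\begin{equation}\label{layer}
|\partial^\alpha p|\le Cmd^{-|\alpha|}\quad\mbox{for }x_1\ge t_0-4d,\ |\alpha|\le s.
\end{equation}
On that hyperplane $\|p\|_{L^2}\ge md^{(n-1)/2}/C$ and $\|\nabla p\|_{L^2}\le Cm/d$. So the Fourier transform of the restriction has modulus at least $md^l$ somewhere. As $n-1\ge2$, this transform is an integral of line integrals. Hence the hyperplane contains a line $\ell_0$ with
$$
\Big|\int_{\ell_0}p\Big|\ge md^{l_0}.
$$
Let $f\ge0$ be a bump function of height one and width $d^{l_0+2}$, centered at the entry vector of $\ell_0$. The lines $\ell$ in its support stay in $\{x_1\ge t_0-d\}$ while $|x|\le2$. By \eqref{layer} they satisfy $|\int_\ell p-\int_{\ell_0}p|\le Cmd^{l_0+1}$.

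Let $\chi(x_1)$ be a cutoff on the scale $d$, equal to one for $x_1\ge t_0-3d$ and to zero for $x_1\le t_0-4d$. With $g_f$ formed in the first medium, set
$$
g=g_f\exp\Big(i\int_{-\infty}^0(\chi p)(x+2\tau\xi)\,d\tau\Big),\qquad\tilde g=-i(g-g_f).
$$
Then $|g|\le Cd^{-l}$, $|\tilde g|\le Cmd^{-l}$, and
\begin{equation}\label{tests}
(X+2\beta_1-i\chi p)g=\phi_f,\qquad(X+2\beta_1)\tilde g=\chi pg.
\end{equation}
On $\Gamma$ we have $\tilde g=g_f\,((2|\xi|)^{-1}\int_\ell p+O(m^2))$, and $m\le d^{l_0+1}$ if $\kappa$ is small. Fix $\psi\ge0$ equal to one near the points where rays leaving $B$ with energies in $[1,4]$ cross $|x|=7/2$. Then $|\int\psi\tilde g\,d\lambda|\ge md^l$, and Lemma \ref{transport} gives
\begin{equation}\label{lower}
|\langle\chi pg,\rho_1\rangle|\ge md^l-Cmd^{-l}K^{-\nu}.
\end{equation}

{\it Step 2: comparison with the data.} Put $W=U_1-U_2=R_2pU_1$ and $\tilde\rho=W(U_1^\circ)^*$. By Lemma \ref{source}(ii), as an operator into $H^2_h$,
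$$
\|W\|\le Cm',\qquad\|W\|_2\le Cm'h^{(1-n)/2}.
$$
Also $L_1W=p(U_1-W)$. So for $A=\Op(g)$,
\begin{equation}\label{pair}
\tr((L_1^*A-AL_1)\tilde\rho)=\tr(F^*AR_2pU_1)-\tr(Ap(\rho_1-\tilde\rho)).
\end{equation}
We have $\|p\|_\infty\le CKm'$. By Lemma \ref{source}(i), the first term on the right is $O(hm'd^{-l})$. The $x$-support of $g$ is at distance at least $d$ from the support of $(1-\chi)p$. Together with \eqref{layer}, this gives $Ap=\Op(\chi pg)+O(hm'd^{-l})$.

Let $\chi_1=\chi\chi_0$. The same support property gives $[V_1,A]=\chi_1[V_1,A]\chi_1+O(h^3d^{-l})$. As in \eqref{factor}, with $H$ and $G_E$ formed from $c_1$, we have $\chi_1W=G_EJ$, where
$$
J=\big(i(1-\beta_1)\chi_1+h^{-1}[H,\chi_1]\big)W+\chi_1p(U_1-W).
$$
Since $|\chi_1p|\le Cm\le Cm'$, it follows that $\chi_1\tilde\rho\chi_1=G_EYG_E^*$ with $Y\in Cm'd^{-l}\mathcal Y$. Insert \eqref{calculus} into \eqref{pair}, and use Lemma \ref{comm} and \eqref{tests}. We obtain
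$$
|\langle\phi_f,\tilde\rho\rangle+i\langle\chi pg,\rho_1\rangle|\le Cm'd^{-l}K^{-\nu}.
$$
By Lemma \ref{source}(iii), $|\langle\phi_f,\tilde\rho\rangle|\le Cd^{-l}(\varepsilon+hm')$. Combining these bounds with \eqref{lower} gives
$$
m\le Cd^{-l}(\varepsilon+mK^{-\nu/2}).
$$

Choose $\kappa$ so that $\kappa l\le\nu'/2$. For large $K$ the last term is absorbed, and $m\le CK^{\delta/4}\varepsilon$. Since $\varepsilon\le K^{-\delta}$, this implies $m<K^{-\nu'}$. Therefore $m=\|p\|_\infty$, and \eqref{potbound} follows. \eproof

\section{A shielding potential}

We use a radial grating whose period varies slowly, so that every propagating mode meets the Bragg condition at some radius.

\medskip\noindent{\bf Proof of Theorem \ref{shield}}.

Let $u$ solve either equation, and let $u^0$ be the harmonic function with the same boundary values. Testing the equation for $u-u^0$ against $\overline{u-u^0}$ and taking imaginary parts gives
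\begin{equation}\label{apriori}
\|u\|_{L^2(B)}\le CK\|u^0\|_{L^2(B)}\le CK\|u\|_{L^2(\partial B)}.
\end{equation}
By \eqref{green}, this settles the case of bounded $K$. For large $K$, put $\mu=\eta h^2M$, where $\eta$ is a small constant. Then $h\le\eta\mu$ and $\mu\le\eta$. Define
$$
c_*=h^{-2}\mu\,\chi(r)\cos(2\Phi(r)/h),\qquad r=|x|.
$$
Here $0\le\chi\le1$ is a smooth function supported in $[1/3,2/3]$ and equal to one on $[2/5,3/5]$. The derivative $\kappa=\Phi'$ is affine, with $\kappa(2/5)=1/2$ and $\kappa(3/5)=3$.

For $r\ge1/10$ expand $r^{(n-1)/2}u$ in orthonormal spherical harmonics. Each coefficient $w$ satisfies
$$
h^2w''+\big(E-\tau r^{-2}-ihE^{1/2}b_0-\mu\chi\cos(2\Phi/h)\big)w=0
$$
with some $\tau\ge-h^2/4$. Put $e=|w|^2+|hw'|^2$. We claim that there are an interval $I\subset[1/10,3/5]$ with $|I|\ge\mu/C$ and a real function $Q$ on $I$ such that
\begin{equation}\label{lyap}
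|Q|\le Ce,\qquad hQ'\ge\mu e/C.
\end{equation}

If $\tau\ge2E/25$, take $I=[1/10,1/5]$ and $Q=\Re(\bar w\,hw')$. On this interval $\chi=0$ and $\tau r^{-2}-E\ge1$, so $hQ'\ge e$.

If $\tau<2E/25$, then $1/2\le E-\tau r^{-2}\le5$ on $[2/5,3/5]$. So $\kappa^2=E-\tau r^{-2}$ at a point $r_0$ whose distance from the endpoints is bounded below. Take $I=\{|r-r_0|\le\eta\mu\}$, where $|\kappa^2-E+\tau r^{-2}|\le C\eta\mu$. Define $y=(y_1,y_2)$ by
$$
w=y_1e^{i\Phi/h}+y_2e^{-i\Phi/h},\qquad hw'=i\kappa(y_1e^{i\Phi/h}-y_2e^{-i\Phi/h}).
$$
Direct differentiation gives
$$
hy'=\frac{\mu}{4\kappa}\mathcal Jy+\mu\Theta(r,\Phi/h)y+O(\eta\mu)y,\qquad
\mathcal J=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
$$
Here $\Theta(r,\vartheta)$ is a matrix trigonometric polynomial in $\vartheta$ with mean zero and uniformly smooth coefficients. Let $\Theta_1$ be the mean zero solution of $\kappa\,\partial_\vartheta\Theta_1=\Theta$, and put $y=(1+\mu\Theta_1(r,\Phi/h))\tilde y$. Then
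$$
h\tilde y'=\frac{\mu}{4\kappa}\mathcal J\tilde y+O(\eta\mu)\tilde y,
$$
with an implied constant independent of $\eta$. Since $\mathcal J^*=\mathcal J$ and $\mathcal J^2=1$, the function $Q=(\mathcal J\tilde y,\tilde y)$ satisfies \eqref{lyap} once $\eta$ is fixed small. This proves the claim.

By \eqref{lyap}, $|Q|$ grows exponentially at the rate $\mu/(Ch)$, to the right of any point where $Q>0$ and to the left of any point where $Q<0$. Divide $I$ into five equal parts. Each outer part contains a point where $|Q|\le C|I|^{-1}\int_Ie$. So on the middle part $|Q|\le C|I|^{-1}\exp(-\mu^2/(Ch))\int_Ie$. Integrating \eqref{lyap} over that part, we find a point $r_1\in I$ with
$$
e(r_1)\le CK^C\exp(-\mu^2/(Ch))\int_Ie\,dr.
$$

The flux $\Im(\bar ww')$ has derivative $kb_0|w|^2\ge0$. Its value at $r=1/10$ is therefore at most $Ke(r_1)$. By Green's formula, the sum of these values over all harmonics equals $k\int_{|x|<1/10}b|u|^2$. The sum of the integrals $\int_Ie$ is at most $C\|u\|_{L^2(B)}^2$, by the Caccioppoli inequality. With \eqref{apriori} and $\mu^2/h=\eta^2M^2/K^3$, we conclude that
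$$
\|u\|_{L^2(|x|<1/10)}\le CK^C\exp(-M^2/(CK^3))\|u\|_{L^2(\partial B)}.
$$
Finally, $q_2-q_1$ is supported in $\{|x|\le1/10\}$ and bounded by $CK^2$. The theorem follows from \eqref{green}. \eproof

\section{Conclusion}

Increasing stability does not require the Born approximation or regularity of the background potential. It is governed by the quantity $M^2/k^3$, which plays the role of an optical thickness. When this quantity is small, up to a logarithm, most waves follow the rays of the smooth part of the medium at most frequencies. When it is large, the interior can be hidden.

Several questions are left open. We do not know whether the exceptional set in Theorem \ref{pot} is necessary for $5/4\le\gamma<3/2$. Many small resonators tuned to a single frequency might make the threshold for every frequency lower than the threshold for most frequencies.

Theorem \ref{pot} assumes that the difference of the potentials is smooth, while Theorem \ref{speed} makes no such assumption but gives no bound on that difference. It would be interesting to recover local averages of an arbitrary bounded potential in the whole range $M\ll k^{3/2}$. Our proofs also use positive attenuation to control long-lived states, so the case $b=0$ needs a further argument.

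Above the threshold, Theorem \ref{shield} shows that the stability constant is at least $\exp(M^2/(Ck^3))$, up to powers of $k$. We have not proved a matching upper bound.

\end{document}
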